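# Conservation of momentum at a moving interface: distribution of components and stability of the plane front.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary crystallization of a solution is considered with the pressure determined by the momentum equation. A two-phase stationary solution is shown to exist for any number of components, with non-ideal thermodynamics, cross-diffusion, inertia, viscosity and arbitrary bounded interface laws. The solid is non-uniform if and only if it forms under viscous stress, and its composition then relaxes with a single exponent. For a two-component solution the segregation coefficient is found in closed form. The smallest temperature gradient that stabilizes the plane interface at every value of the surface tension is also found. Both monotonic and oscillatory perturbations decay above this gradient.

**Keywords:** phase transition, pressure diffusion, viscous stress, segregation, morphological stability.

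## 1. Introduction.

The redistribution of components by a moving interface is usually calculated from the convection-diffusion equation [1,2]. Let the liquid occupy $z<0$ and the solid $z>0$, and let the solution pass through the interface with velocity $w>0$. Then

$$D_i c''-wc'=0,\qquad i=l,s. \tag{1}$$

The only non-constant mode is $\exp(wz/D_i)$, so a bounded concentration in the solid is constant. The constitutional supercooling criterion [1] and the Mullins–Sekerka theory [3] both start from this solution.

Guskov [4] added a pressure gradient to Fick's law and obtained exponential distributions in both phases of a two-component solution, with the length $D_s/w$ in the solid. He applied the idea to zone refining in [5]. In [4], however, the concentration is chosen first and the pressure is recovered from the flux law. No force balance is solved in the phases, and cross-diffusion is omitted. The stability boundary is left as an open question.

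The present work solves the momentum equation together with the diffusion equations. Sections 2–4 treat the general nonlinear problem. Section 5 shows that the length $D_s/w$ satisfies the viscous force balance at one velocity only, and gives the length that replaces it. Sections 6 and 7 find the stability boundary of the corrected solution.

The bulk equations used here are known. Stephenson [6] coupled interdiffusion to viscous stress, and Lowengrub and Truskinovsky [7] developed the hydrodynamics of quasi-incompressible mixtures. The resulting length is analogous to McKenzie's compaction length [8]. Travelling interfaces of a scalar viscous diffusion equation were studied in [9], and large stationary layers in a one-component gas in [10]. The stability of a growth front has been examined with elastic compositional stress [11] and with solute trapping [12], which can cause oscillations [13,14]. To my knowledge, the multicomponent two-phase result, the coefficient (15) and the criterion (24) have not been obtained before.

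## 2. Introduction of the momentum equation into the diffusion problem.

Consider an isothermal phase with $N+1$ components. The vector $c$ of $N$ independent mass fractions lies in the open simplex $\Omega$. The Gibbs energy per unit mass is $g(c)+pv(c)$. Here $v=v_0+a\cdot c>0$ is the specific volume, and $a$ is the vector of differences of partial volumes. The differences of chemical potentials and the diffusion fluxes are

$$\mu=\nabla g+pa,\qquad J=-M(c)\mu'. \tag{2}$$

All material properties may differ between the phases.

The mass flux $m>0$ is prescribed, and the velocity is $u=mv$. Conservation of the components and of momentum gives

$$mc+J=mc_*,\qquad mu+p-\sigma=\Pi,\qquad \sigma=\eta u', \tag{3}$$

where $\eta(c)$ is the longitudinal viscosity. The constants $c_*\in\Omega$ and $\Pi$ are common to both phases. For an unbounded liquid they are fixed by its composition, equal to $c_*$, and its pressure at $z=-\infty$.

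We eliminate $p$ and put $\varphi=g+\Pi v-m^2v^2/2$. This gives

$$\mu=\nabla\varphi(c)+\sigma a,\qquad \mu'=mM^{-1}(c-c_*),\qquad v'=\frac{\sigma}{m\eta}. \tag{4}$$

The following assumptions are made.

1. The function $g$ is smooth in $\Omega$ and continuous up to the boundary, where $|\nabla g|\to\infty$, as for terms $c\ln c$. The Hessian of $\varphi$ is uniformly positive definite. Thus each phase is thermodynamically stable, and inertia does not destroy this stability.
2. The matrix $M$ is smooth, symmetric and positive definite. The viscosity is smooth and lies between two positive constants, and $a\ne0$. Degenerate cases are mentioned separately.
3. In the liquid, $\|M^{-1}\|\le \mathrm{const}\,[1+(c-c_*)\cdot M^{-1}(c-c_*)]$.

Assumption 3 holds if $M$ is uniformly positive definite. It also holds if $M$ is comparable to the Maxwell–Stefan-type matrix $\mathrm{diag}(c)-cc^T$. For that matrix the bracket equals $\sum c_{*j}^2/c_j$, and $\|M^{-1}\|\le N\sum 1/c_j$, with sums over all components.

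Let $I=v(\Omega)$, an open interval. For $(\mu,v)\in\mathbb R^N\times I$, the function $\varphi(c)-\mu\cdot c$ has a unique minimum on the section $v(c)=v$. The minimum is interior by assumption 1, and $\sigma$ is its Lagrange multiplier. By the implicit function theorem, $(c,\sigma)\leftrightarrow(\mu,v)$ is a smooth change of variables. Hence (4) is a smooth autonomous system on $\mathbb R^N\times I$. Its only rest point is $c=c_*$, $\sigma=0$.

As in the theory of shock layers, we use the flux of free energy. Up to a constant it equals $-mH$, where

$$H=\mu\cdot(c-c_*)-\varphi(c)+\varphi(c_*)=B(c)+\sigma(v-v_*). \tag{5}$$

Here $v_*=v(c_*)$ and $B=\varphi(c_*)-\varphi(c)-\nabla\varphi(c)\cdot(c_*-c)$. By convexity, $B>0$ for $c\ne c_*$. Convexity applied on a small sphere of radius $r$ about $c_*$ gives $B\ge r|\nabla\varphi|-\mathrm{const}$, so $B\to\infty$ at the boundary of $\Omega$. From (4),

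$$H'=m(c-c_*)\cdot M^{-1}(c-c_*)+\frac{\sigma^2}{m\eta}, \tag{6}$$

which is positive except at the rest point. Consequently, a solution that stays in a compact set as $z\to+\infty$ or $z\to-\infty$ tends to the rest point. We call such solutions bounded.

## 3. Distribution of components in the solid phase.

Suppose first that $\eta=0$ or $a=0$ in the solid. Then $\sigma=0$ and $H=B\ge0$. Since $H$ is non-decreasing and tends to zero, $c\equiv c_*$. Pressure diffusion and inertia alone therefore cannot produce an exponential distribution in the solid.

Return to assumption 2 and linearize (4) at the rest point. Let $\chi$ be the Hessian of $\varphi$ there. The matrix $M\chi/m$ has positive eigenvalues $L_j$, the ordinary diffusion lengths. Normalize its eigenvectors by $e_i\cdot M^{-1}e_j=\delta_{ij}$ and put $b_j=\sqrt\eta\,a\cdot e_j$. For a mode $\exp(z/L)$ with amplitudes $c-c_*=\sum x_je_j$ and $\sigma=m\sqrt\eta\,y$, we obtain

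$$Lx_j=L_jx_j+b_jy,\qquad Ly=\sum_j b_jx_j. \tag{7}$$

The matrix of this eigenvalue problem is symmetric. It has a positive definite block of order $N$, and its determinant is $-\prod L_j\sum b_j^2/L_j<0$. It therefore has $N$ positive eigenvalues $\ell_j$ and exactly one negative eigenvalue $-\ell$. Eliminating $x_j$, and taking the trace, we find

$$\ell=\sum_j\frac{b_j^2}{\ell+L_j},\qquad \sum_j\ell_j-\ell=\sum_jL_j. \tag{8}$$

By the stable manifold theorem, the states of the bounded solutions in the solid form one curve. It consists of the rest point and two trajectories, which approach it as $\exp(-z/\ell)$. The negative mode has $y\neq0$, so these trajectories arrive from opposite sides of $v=v_*$.

On both trajectories $H<0$. Equation (5) then gives

$$m\eta\,(v-v_*)v'=H-B<0. \tag{9}$$

Thus $v$ is strictly monotone at any amplitude, and $\sigma$ has opposite constant signs on the two trajectories.

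The stress is unbounded along each trajectory when it is continued backward. Otherwise (9) would bound $B$, and the trajectory would stay in a compact set. It would then tend to the rest point as $z\to-\infty$, which contradicts $H<0$ and $H'>0$. We arrive at three properties.

1. *For any number of components, the bounded distributions in the solid form a one-parameter family, in which the interface stress $\sigma_s(0)$ takes every real value.*
2. *The solid is uniform if and only if $\sigma_s(0)=0$.*
3. *Otherwise its specific volume is strictly monotone, and its composition tends to $c_*$ with the single length $\ell$ defined by (8).*

## 4. Solution to the two-phase boundary problem.

The attachment kinetics must supply the jumps of the chemical potentials and the stress of the newly formed solid:

$$\mu_l(0)-\mu_s(0)=K,\qquad \sigma_s(0)=\Sigma. \tag{10}$$

We allow $K$ and $\Sigma$ to be arbitrary bounded continuous functions of the states on the two sides. They may also depend on $m$. Local equilibrium is $K=0$, $\Sigma=0$.

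We must determine which states of the liquid at $z=0$ can be continued to the rest point at $z=-\infty$. Follow (4) backward, so that $H$ decreases. Let $O_+$ be the set of states whose trajectory does one of the following:

- it reaches $H<0$ with $v>v_*$;
- it keeps $H\ge0$ and reaches the upper end of $I$ at finite $z$.

Define $O_-$ likewise, with $v<v_*$ and the lower end. By (5), $H<0$ excludes $v=v_*$, so these sets are disjoint. Assumptions 2 and 3 give

$$|\mu'|+|v'|\le\mathrm{const}\,(1+H'). \tag{11}$$

While $H\ge0$, this bounds the variation of $(\mu,v)$ on a finite interval in terms of its length and the initial value of $H$.

First, consider a state in neither set. By (11), its trajectory exists for all $z<0$, with $H\ge0$. Hence $H'\to0$ along a sequence $z_j\to-\infty$. Along this sequence $\sigma\to0$ and, by (5), $B$ is bounded. Equation (6) then gives $c\to c_*$. Since $H$ is monotone, the trajectory has no other limit point in $\mathbb R^N\times I$. It cannot keep crossing a small sphere about the rest point, so it converges to that point.

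Second, consider states with $|\mu|\le\mu_0$ and $v$ near the upper end of $I$. For them $H$ is uniformly bounded. By (11), $\mu$ remains uniformly bounded over a unit interval, as long as $H\ge0$. At bounded $\mu$, the stress $\sigma=(H-B)/(v-v_*)$ tends to $-\infty$ at the upper end of $I$. If $v$ starts close enough to this end, it therefore increases backward at a rate of at least $1/(m\sup\eta)$. Within the unit interval it reaches the end, or $H$ becomes negative. These states belong to $O_+$. Similarly, those near the lower end belong to $O_-$.

Third, $O_\pm$ are open. For the first alternative in their definition this follows from continuous dependence on initial data. In the second alternative $\mu$ stays bounded by (11). The trajectory then enters an open subset of $O_\pm$ of the kind just described, and so do its neighbours.

It follows that

$$\Phi(\mu,v)=\mathrm{dist}\big((\mu,v),\,\text{complement of }O_+\big)-\mathrm{dist}\big((\mu,v),\,\text{complement of }O_-\big)$$

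is continuous, positive on $O_+$ and negative on $O_-$. Its zeros give bounded solutions in the liquid. For an inviscid liquid we take $\Phi=-\sigma_l(\mu,v)$ instead. This has the same signs near the ends of $I$, and every backward solution with $\sigma=0$ is bounded because $H=B$ decreases.

Now choose an arc of the curve of Section 3, with parameter $r\in[-1,1]$, such that $\pm\sigma_s(\pm1)>\sup|\Sigma|$. Let $d$ range over a cube containing all values of $K$. Take the liquid state to be $(\mu_s(r)+d,v)$, with $v$ in a closed interval whose ends are sufficiently close to those of $I$. On this box the functions

$$\sigma_s(r)-\Sigma,\qquad \Phi(\mu_s(r)+d,v),\qquad d-K$$

have opposite signs on the opposite faces in $r$, $v$ and the components of $d$, respectively. The Poincaré–Miranda theorem [15] states that continuous functions with this property have a common zero.

*Thus, under assumptions 1–3, the problem (2), (3), (10) has a stationary solution for every $c_*\in\Omega$ and all bounded continuous interface laws. In both phases it tends exponentially to $c_*$.* No smallness of the concentration differences or of the density jump is required.

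## 5. Segregation in a two-component solution.

We now take constant coefficients, as in [4]. Let $g_i=\chi_ic^2/2$, so that the equilibrium segregation coefficient is $k=\chi_l/\chi_s$, with $0<k<1$. The partial volumes are the same in both phases. Inertia and the viscosity of the liquid are neglected. The variation of $v$ is kept only in the stress of the solid, which is the limit of small $a$ at a fixed relaxation time

$$\tau=\eta a^2/(v\chi_s).$$

Write $D=D_l$ and $D_s=vM_s\chi_s$. In the solid, introduce $\psi=c+a(p-\Pi)/\chi_s$. Equations (4) become

$$\psi=c+w\tau c',\qquad D_s\psi'=w(c-c_*). \tag{12}$$

The lengths (8) are

$$\ell=\frac{\beta D_s}{w},\qquad \ell_1=\frac{(1+\beta)D_s}{w},\qquad \beta(1+\beta)=\frac{w^2\tau}{D_s},\quad\beta>0. \tag{13}$$

Note that $D_s\tau=\ell\ell_1$ and $w\tau=\beta\ell_1=(1+\beta)\ell$. The length $D_s/w$ of [4] is obtained only at $w^2=2D_s/\tau$.

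Let $c_l$ and $c_s$ denote the interface concentrations. We take a continuous chemical potential and a kinetic partition law:

$$\psi(0)=kc_l,\qquad c_s=k_I(w)c_l,\qquad k\le k_I<1. \tag{14}$$

This is (10) with $K=0$ and $\Sigma=\chi_s(k-k_I)c_l/a$. An example is the Aziz function $k_I=(k+w/w_I)/(1+w/w_I)$ [12].

The bounded solutions of (12) are $c=c_*+Ae^{-z/\ell}$ and $\psi=c_*-\beta Ae^{-z/\ell}$. Conditions (14) determine the constants uniquely:

$$A=\frac{k_I-k}{1+\beta}\,c_l,\qquad k_w\equiv\frac{c_*}{c_l}=\frac{k+\beta k_I}{1+\beta}. \tag{15}$$

The pressure in the solid is $p=\Pi+\Sigma e^{-z/\ell}$. In the liquid, $c=c_*+\Delta e^{wz/D}$ with $\Delta=(1-k_w)c_l$. If the concentration $C$ is maintained at $z=-z_0$, then

$$\frac{c_*}{C}=\frac{k_w}{k_w+(1-k_w)e^{-wz_0/D}}. \tag{16}$$

This is the Burton–Prim–Slichter formula [2] with $k_w$ in place of $k$.

## 6. Perturbations of the plane interface.

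Let $z_0=\infty$. The non-stationary equations in the solid are

$$c_t+wc_z=D_s\nabla^2\psi,\qquad d\equiv\mathrm{div}\,\mathbf u=\frac av(c_t+wc_z),\qquad \mathrm{div}\,S=0,$$

$$S=[\Pi-p+(1-2\varepsilon)\eta d]\,\mathbb 1+\varepsilon\eta(\nabla\mathbf u+\nabla\mathbf u^T).$$

The shear viscosity is $\varepsilon\eta$. The range $0\le\varepsilon\le3/4$ covers all non-negative shear and bulk viscosities. In the liquid, $c_t+wc_z=D\nabla^2c$.

At the interface the traction of $S$ vanishes, the solute is conserved, and (14) holds with the normal growth velocity $w_n$. The temperature field is imposed, with gradient $G$ toward the liquid. The interface temperature is $T_0-m_Lc_l-w_n/h-\Gamma\times\text{curvature}$, where $m_L>0$, $h>0$ and $\Gamma\ge0$.

Displace the interface to $z=\zeta e^{iqx+\omega t}$, with $q\ge0$ and $\mathrm{Re}\,\omega\ge0$. Indices 0 and 1 mark the stationary fields and their perturbations, which decay away from the interface. Let $\delta_l$ be the perturbation of $c_l$. That of $c_s$ is $\delta_s=k_I\delta_l-k_I'c_l\omega\zeta$. On the solid side,

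$$c_1(0)=\delta_s+A\zeta/\ell,\qquad \psi_1(0)=k\delta_l-wA\zeta/D_s. \tag{17}$$

We first solve the momentum equation. It shows that $P=p_1-\eta d_1$ is harmonic, so $P=P_0e^{-qz}$. It also gives $\varepsilon\eta\,\Xi=-iP$ for the vorticity $\Xi=u_x'-iqu_z$. The stationary lateral stress at the interface is $S_0=-2\varepsilon\eta d_0(0)$. The traction conditions $S_{zz}=0$ and $S_{xz}=iq\zeta S_0$ become

$$2iq\varepsilon\eta\,u_x(0)=-P_0,\qquad 2q\varepsilon\eta\,u_z(0)=P_0+q\zeta S_0.$$

Integrate the identity $(\partial_z-q)(u_z-iu_x)=d_1-i\Xi$ with the weight $e^{-qz}$. The result is

$$P_0=2q\varepsilon\eta\Big[\zeta d_0(0)-\int_0^\infty d_1e^{-qz}dz\Big].$$

Since $d=(a/v)D_s\nabla^2\psi$, integration by parts gives

$$aP_0/\chi_s=2\varepsilon q\tau Y,\qquad Y=D_s\big(\psi_1'+q\psi_1+\zeta\psi_0''\big)_{z=0}.$$

If $\varepsilon q=0$, then $P=0$ directly, in agreement with this formula. The diffusion problem in the solid is therefore

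$$\omega c_1+wc_1'=D_s(\psi_1''-q^2\psi_1),\qquad \psi_1=c_1+\tau(\omega c_1+wc_1')+2\varepsilon q\tau Ye^{-qz}. \tag{18}$$

Choose $\rho$ with positive real part such that

$$D_s\tau(\rho^2-q^2)=f,\qquad f=\frac{\theta}{1+\theta},\qquad\theta=\tau(\omega+w\rho). \tag{19}$$

Its existence is shown in Section 7. Introduce the notation

$$n=\frac{2\varepsilon q}{\rho+q},\quad e=nf,\quad F=\frac f{1-e},\quad U=\frac{\rho-q}{1-e},\quad X=(1-n)F.$$

Take the Laplace transform of (18) at $\rho$. The transforms of the unknown functions cancel by (19), leaving

$$D_s[\psi_1'(0)+\rho\psi_1(0)]=(1-f)wc_1(0)+eY. \tag{20}$$

With (17) and $D_s\psi_0''(0)=-wA/\ell$, this gives

$$Y=w(1-X)\delta_s-D_sU\psi_1(0)-wAF\zeta/\ell.$$

In the liquid, $c_1=(\delta_l-w\Delta\zeta/D)\exp[(\kappa+w/D)z]$, where

$$\kappa=\sqrt{q^2+\frac{w^2}{4D^2}+\frac\omega D}-\frac w{2D},\qquad\text{so that}\qquad \omega=w\kappa+D(\kappa^2-q^2). \tag{21}$$

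Conservation of the solute at the interface reads

$$-\omega\zeta(1-k_I)c_l-D\kappa\delta_l+w\Delta\kappa\zeta=w\delta_s+qD_s\psi_1(0)-Y.$$

We solve this for $\mathcal R=\delta_l/\zeta$ and use the temperature condition. The dispersion equation is

$$G+\Gamma q^2+\frac\omega h=m_L\mathcal R,\qquad
\mathcal R=\frac{w\Delta\kappa+wA(q+U-F/\ell)-\omega c_l(1-k_I-wk_I'X)}{D\kappa+kD_s(q+U)+wk_IX}. \tag{22}$$

Conversely, a real root $\omega>0$ with $q>0$ gives a growing perturbation. Indeed, (19) is then a cubic in $\rho$ with coefficient signs $+,+,-,-$. It has one positive root, and the other two have negative sum and positive product. The third-order system (18) thus has exactly one mode that grows with $z$, and (20) is the condition for its absence. The velocity follows from the Stokes problem in a half-space with prescribed dilatation and traction.

## 7. Stability boundary.

We assume that

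$$D\ge25D_s,\qquad 0\le wk_I'\le(1-k_I)\frac{D-kD_s}{D+kD_s}. \tag{23}$$

The second condition holds for constant $k_I$. For the Aziz function it holds when $w/w_I\le(D-kD_s)/(2kD_s)$. No restriction is placed on $\tau>0$, $\varepsilon$ or $h$. Put

$$G_*=m_LR,\qquad R=\frac{w(\Delta+A)}{D+kD_s}=\frac{w\,(c_l+c_s-2c_*)}{D+kD_s}. \tag{24}$$

*If $G\ge G_*$, there is no mode with $\mathrm{Re}\,\omega\ge0$, for any $q$ and any $\Gamma\ge0$. If $G<G_*$, a growing mode exists for all sufficiently small $\Gamma$.*

Both statements follow from the inequality

$$\mathrm{Re}\,\mathcal R<R\quad\text{for}\quad\mathrm{Re}\,\omega\ge0. \tag{25}$$

The first follows by taking the real part of (22). For the second, set $\omega=0$ and let $q\to\infty$. Then $\kappa/q\to1$ while $F$, $U$ and $X$ stay bounded, so $\mathcal R\to R$. For some large $q$ and all small $\Gamma$, the right side of (22) exceeds the left side at $\omega=0$. By (25) the order is reversed at large real $\omega$, so a positive root exists.

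It remains to prove (25). By conjugation we may take $\omega$ in the closed first quadrant $Q$. A product of two elements of $Q$ has non-negative imaginary part, and a quotient has non-negative real part. A number that can be written in both ways belongs to $Q$.

**Location of the auxiliary quantities.** Consider the compact convex set

$$0\le\arg\rho\le\arg\omega,\qquad \mathrm{Re}\,\rho\ge1/\ell_1,\qquad|\rho|^2\le q^2+1/(D_s\tau),$$

with $\arg0=0$. On it $\mathrm{Re}\,\theta\ge\beta$. Hence $|f|<1$, $\mathrm{Re}\,f\ge\ell/\ell_1$ and $0\le\arg f\le\arg\omega$. The map $\rho\mapsto(q^2+f/D_s\tau)^{1/2}$ takes the set into itself. Brouwer's theorem gives a solution of (19), and

$$\mathrm{Re}\,\rho\ge(q^2+\ell_1^{-2})^{1/2},\qquad 0\le\arg\rho\le\pi/4.$$

The number $n$ lies in the lower half of the disc with diameter $[0,3/4]$. Also $e=2\varepsilon qD_s\tau(\rho-q)\in Q$ and $|e|\le3/4$. Thus $1-n$ and $1/(1-e)$ belong to $Q$. Put $\Theta=\theta(1-n)$, so that $\mathrm{Im}\,\Theta\ge0$. Besides their definitions, we have the representations

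$$F=\frac1{1-n+1/\theta},\qquad U=\frac F{D_s\tau(\rho+q)},\qquad 1-X=\frac1{1+\Theta}=\frac{1}{(1-e)(1+\theta)}.$$

They show that $F,U\in Q$, with positive real parts. They also show that $1+\Theta\in Q$, $\mathrm{Im}\,X\ge0$ and $\mathrm{Re}\,X\le1$. Since $\omega/(1+\theta)\in Q$, we also get $\omega(1-X)\in Q$.

Let $W=F/\ell-q-U$. Expansion with the help of (13) and (19) verifies two identities:

$$W+q=U[\ell_1(\rho+q)-1],$$

$$(1+\beta+w\tau\rho)(W+qX)=\tau\omega(1-X)(q+1/\ell)+q(w\tau U+\beta F).$$

The first expresses $W+q$ as a product of elements of $Q$. The second expresses $W+qX$ as a quotient. Therefore

$$\mathrm{Im}\,W\ge0,\qquad\mathrm{Re}\,W\ge-q\,\mathrm{Re}\,X. \tag{26}$$

Finally, (21) gives $\kappa\in Q$ and $\mathrm{Re}\,\kappa\ge q-w/2D$.

Denote the denominator in (22) by $\mathcal D$ and put

$$E=wA-kD_sR=\frac{w(DA-kD_s\Delta)}{D+kD_s}.$$

Then $R-\mathcal R=\mathcal N/\mathcal D$, where

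$$\mathcal N=E(\kappa-q-U)+\frac{wAF}\ell+wk_IRX+c_l(1-k_I-wk_I')\omega+c_lwk_I'\,\omega(1-X). \tag{27}$$

The last two terms belong to $Q$ by (23).

**Estimates for negative $\mathrm{Re}\,X$.** Suppose that $\xi=-\mathrm{Re}\,X>0$. Then $\mathrm{Re}\,\Theta+|\Theta|^2<0$. With $\nu=1/(1-n)=\nu_1+i\nu_2$, this means $|\theta+\nu/2|<|\nu|/2$.

The number $\nu$ lies in the disc with diameter $[1,4]$, so $\nu_2^2\le(\nu_1-1)(4-\nu_1)\le\nu_1$. Hence $\mathrm{Re}\,\theta<(|\nu|-\nu_1)/2\le1/4$ and $|\theta|<|\nu_2|\le3/2$. In particular, $\beta<1/4$ and $w\tau q<1/4$.

We have $\xi\le\mathrm{Re}(nF)\le\frac34|F|\le3$, and $nF=2\varepsilon qD_s\tau U$. Since $|1+\Theta|<1$, we also have $|F|\ge|\theta|$. Consequently,

$$\mathrm{Re}\,F\ge|F|^2\left(\tfrac14+\beta/|\theta|^2\right)\ge\sqrt\beta\,|F|\ge2\beta|F|.$$

Moreover, $\mathrm{Re}\,\Theta<0$ gives

$$w\tau\,\mathrm{Re}\,\rho\le\mathrm{Re}\,\theta<|n\theta|=|e||1+\theta|\le\tfrac{15}4\sqrt2\,qD_s\tau\,\mathrm{Re}\,\rho.$$

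Together these inequalities yield

$$\mathrm{Re}\,U\ge\frac{8w\xi}{3D_s},\qquad\frac{\mathrm{Re}\,F}\ell\ge\frac{8w\xi}{3D_s},\qquad q>\frac w{6D_s}>\frac{4w}D. \tag{28}$$

From $k_I-k\le5A/(4c_l)$, $R\le2wc_l/D$ and $wA=E+kD_sR$, we also obtain

$$wk_IR\le\frac{11}{10}wkR+\frac{5w}{2D}E. \tag{29}$$

By (28), $D\,\mathrm{Re}\,\kappa>3w\ge wk_I\xi$. Thus $\mathcal D\in Q$ and $\mathrm{Re}\,\mathcal D>0$. For $\mathrm{Re}\,X\ge0$ these two properties are immediate.

**The case $E\ge0$.** The first three terms of (27) add up to

$$E(\kappa+W)+kD_sRF/\ell+wk_IRX.$$

The imaginary part of this sum is non-negative. Its real part is positive, for the following reasons.

If $\mathrm{Re}\,X\ge0$, then (26) gives $\mathrm{Re}(\kappa+W)\ge-(w/2D)\,\mathrm{Re}\,X$. The term $wk_IRX$ compensates for this, because $A=(k_I-k_w)c_l\le k_I\Delta$ implies $k_IR\ge E/D$.

If $\mathrm{Re}\,X<0$, then (26), (28) and (29) bound the real part below by

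$$\xi\left[E\left(q-\frac{5w}{2D}\right)+\left(\frac83-\frac{11}{10}\right)wkR\right]>0.$$

Hence $\mathcal N$ and $\mathcal D$ both lie in $Q$ and have positive real parts. This proves (25) for $E\ge0$.

**The case $E<0$.** Here $|E|\le w(1-k_I)c_l\,kD_s/(D+kD_s)$. By (23), the coefficient of $\omega$ in the fourth term of (27) is at least $2|E|/w$. Therefore $\mathcal N=|E|Z+\mathcal N_1+\mathcal N_2$, where $\mathcal N_2\in Q$ and

$$Z=q+\frac U2-\kappa+\frac{2\omega}w,\qquad\mathcal N_1=\frac{|E|U}2+\frac{wAF}\ell+wk_IRX.$$

The number $\mathcal N_1$ lies in $Q$ and has positive real part. For $\mathrm{Re}\,X<0$ this follows from (28), (29) and $|E|+wA=kD_sR$, which give $\mathrm{Re}\,\mathcal N_1\ge(\frac43-\frac{11}{10})wkR\xi$. It is now enough to show that $\mathrm{Re}(Z\overline{\mathcal D})\ge0$.

Write $\kappa=\kappa_1+i\kappa_2$. By (21), $\mathrm{Im}\,\omega\ge w\kappa_2$, so $\mathrm{Im}\,Z\ge0$. If $\mathrm{Re}\,Z\ge0$, nothing remains to prove. Otherwise $\kappa_1>q+\frac12\mathrm{Re}\,U$, and (21) gives $-\mathrm{Re}\,Z\le\min(\kappa_1,D\kappa_2^2/w)$. It follows that

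$$\mathrm{Re}\big[Z\,\overline{(\mathcal D-D\kappa)}\big]\ge(2kD_s\kappa_1+w)\,\mathrm{Re}\,Z\ge-D|\kappa|^2,$$

$$\mathrm{Re}(Z\bar\kappa)\ge\mathrm{Re}\left[\left(\frac{2\omega}w-\kappa\right)\bar\kappa\right]=|\kappa|^2+\frac{2D}w\kappa_1(|\kappa|^2-q^2)\ge|\kappa|^2.$$

Adding $D$ times the second inequality to the first completes the proof of (25).

The criterion also holds for a finite liquid layer when $E\ge0$. In that case $\kappa=b\coth(bz_0)-w/2D$, where $b$ is the square root in (21). The expansion $bz_0\coth(bz_0)=1+2\sum_{j\ge1}b^2/(b^2+\pi^2j^2/z_0^2)$ gives $\kappa\in Q$ and $\mathrm{Re}\,\kappa\ge q-w/2D$. Apart from $\kappa/q\to1$, no other property of $\kappa$ was used for $E\ge0$.

## 8. Discussion and conclusions.

The main prediction of [4], an exponential distribution in both phases, is compatible with the conservation of momentum under definite conditions. The solid must be viscous, the partial volumes must differ, and the solid must form under stress. Under these conditions the prediction extends to any number of components and any amplitude. The decay length is given by (8). In a two-component solution it increases with velocity from zero to $\sqrt{D_s\tau}$, whereas $D_s/w$ decreases.

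Pressure does not produce stationary purification from an unbounded liquid, since both phases tend to the same composition. With a finite layer it changes the segregation through (15) and (16). Only the fraction $\beta/(1+\beta)$ of the excess solute captured at the interface remains in the crystal. The rest is driven back into the liquid. For the Aziz function, $k_w-k$ consequently grows as $w^3$ at small velocity, although $k_I-k$ grows as $w$.

The stability boundary (24) contains the excess concentrations on both sides of the interface. For an unbounded liquid it is

$$G_*=\frac{m_Lwc_*}{D+kD_s}\,\frac{1+k_I-2k_w}{k_w}.$$

For $k_I=k$ and $D_s\to0$ this becomes the constitutional supercooling criterion [1]. At a given $\Delta$, the layer in the solid raises the threshold by the factor $1+A/\Delta$, which is at most $1+k_I$. The threshold depends on neither $h$ nor $\varepsilon$. For a specified positive surface tension the actual boundary lies at or below $G_*$ and is determined by (22).

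The results have limits. The solid is treated as a Newtonian creeping medium, without elasticity. The interface laws are inputs to the theory. Uniqueness is proved only for the two-component problem of Section 5. The stability result concerns the normal modes of that problem in an imposed temperature field, under conditions (23).
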